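\documentclass[a4paper, 11pt, twoside, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem*{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\begin{document}

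\title[Twists of group algebras with integral Hopf orders]{Classification of the twists of group algebras that admit integral Hopf orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05 (primary), 16H10, 14L15 (secondary)}

\begin{abstract}
Let $G$ be a finite group and $J$ an arbitrary twist for $\Co G$. We prove that $(\Co G)_J$ admits a Hopf order over a number ring if and only if $G$ has a normal subgroup $B$, of nilpotency class at most two, such that $J$ and $J_{21}$ have the same image in $\Co[G/Z(B)]\otimes\Co[G/B]$. We also express this condition group-theoretically, in terms of the subgroup of central type that supports $J$. It extends a sufficient condition of Cuadra and Meir, which turns out not to be necessary. Along the way, we show that a Hopf order of $(\Co G)_J$ is a twist of a Hopf order of $\Co G$ exactly when it contains the $R$-matrix. As applications, no non-trivial twist of a group algebra that is simple as a Hopf algebra admits an integral Hopf order, and there are semisimple Hopf algebras of prime power dimension without one.
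\end{abstract}
\maketitle

\section{Introduction}

Every complex group algebra is defined over the integers, but a twist of it need not be defined over any number ring. We first recall where this problem comes from and what is known about it.

\subsection{Hopf orders in semisimple Hopf algebras}
An \emph{integral Hopf order} of a finite-dimensional complex Hopf algebra $H$ is a Hopf algebra over a number ring, finitely generated and projective as a module, whose complexification is $H$. Larson \cite{L1} showed that, if $H$ is semisimple and has such an order, then the degrees of its irreducible representations divide $\dim H$, as Kaplansky's sixth conjecture predicts. Hopf orders in group algebras are the same as finite flat group schemes with constant generic fibre. Their study goes back to Tate and Oort \cite{TO} and Larson \cite{L2}.

\subsection{Hopf orders in twists of group algebras}
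Cuadra and Meir \cite{CM1} found the first semisimple Hopf algebras with no integral Hopf order. These are twists $(\Co G)_J$ of group algebras. Further examples, for alternating and symmetric groups, appear in \cite{CM2}. Carnovale, Cuadra, and Masut \cite[Corollary 6.4]{CCM} proved that every finite non-abelian simple group has at least one twist with this property.

The general existence result is \cite[Theorem 4.2]{CM3}. It concerns a twist afforded by a non-degenerate $2$-cocycle on the character group of an abelian subgroup $M$. It states that an integral Hopf order exists if $M$ has a Lagrangian decomposition $L\times\widehat{L}$ in which $L$ lies in a normal abelian subgroup of $G$.

Those papers ask whether a non-trivial twist can have an integral Hopf order when $G$ is non-abelian simple \cite[Question 7.1]{CM3} or when $(\Co G)_J$ is simple \cite[Question 5.1]{CM2}; whether lower-semisolvable Hopf algebras always have one \cite[Section 5]{CM2}; and whether every Hopf order of $(\Co G)_J$ contains a twist cohomologous to $J$ \cite[Question 4.6]{CM3}.

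\subsection{Subject of this paper}
We give a necessary and sufficient condition for $(\Co G)_J$ to admit an integral Hopf order, with no hypothesis on $G$ or on $J$, and we answer the four questions. Every triangular semisimple complex Hopf algebra is a twist of a group algebra \cite{EG}, so the existence problem is settled for that whole class. We allow the number field to be enlarged, and we do not try to find the smallest one.

\subsection{Results and method of proofs}
By work of Movshev \cite{Mv} and of Etingof and Gelaki \cite{EG}, twists for $\Co G$ are classified by pairs $(M,\psi)$, where $M$ is a subgroup of $G$, possibly non-abelian, and $\psi$ is a non-degenerate $2$-cocycle on $M$. We say that subgroups $L\subseteq S\subseteq M$ form an \emph{orthogonal pair} if
$$|L|\,|S|=|M|,\qquad ls=sl,\qquad \psi(l,s)=\psi(s,l)\qquad \forall\, l\in L,\ s\in S.$$
When $M$ is abelian, this means that $L$ is isotropic and $S=L^{\perp}$. Our first main result (Theorem \ref{thm:main1}) is the following:

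\begin{theorem-intro}
Let $G$ be a finite group and $J$ a twist for $\Co G$, with associated pair $(M,\psi)$. The following assertions are equivalent:
\begin{enumerate}
\item[{\it (i)}] $(\Co G)_J$ admits a Hopf order over a number ring.
\item[{\it (ii)}] There are a normal subgroup $B$ of $G$ of nilpotency class at most two and an orthogonal pair $(L,S)$ such that $L\subseteq Z(B)$ and $S\subseteq B$.
\item[{\it (iii)}] There is a normal subgroup $B$ of $G$ of nilpotency class at most two such that $J$ and $J_{21}$ have the same image in $\Co[G/Z(B)]\otimes\Co[G/B]$.
\end{enumerate}
\end{theorem-intro}

The theorem of Cuadra and Meir is the implication (ii) $\Rightarrow$ (i) in the case that $M$ and $B$ are abelian, $L=S$, and $L$ has a Lagrangian complement. To prove this implication in general, we enlarge their order by elements that behave like $(b-1)/\sqrt{1-\zeta_p}$, with $b\in B$ and $\zeta_p$ a primitive $p$th root of unity. Generators of this kind come from \cite{TO} and \cite{L2}.

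The converse rests on our second main result (Theorem \ref{thm:main2}). Put $K=\overline{\Q}$, let $R$ be the ring of all algebraic integers, and write $\Rm_J=J_{21}J^{-1}$ for the $R$-matrix of $(KG)_J$.

\begin{theorem-intro}
Every Hopf order of $(KG)_J$ over $R$ is contained in a Hopf order $X$ with $\Rm_J\in X\otimes_RX$. A Hopf order $X$ has this property if and only if there is a gauge transformation $w$ such that $wXw^{-1}$ is a Hopf order of $KG$ whose tensor square contains the transformed twist $J^w$ and its inverse.
\end{theorem-intro}

This can be seen as an integral analogue, for finite groups, of Deligne's construction of symmetric fibre functors \cite{De}. We prove it by taking a maximal $X$-stable order in the algebra of functions on $G$. Its reduction has no nilpotent stable ideals, as in the reduced fibre theorem \cite{BLR}, and a structure theorem of Skryabin and Van Oystaeyen then shows that the order is Galois.

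It remains to study Hopf orders of $KG$, one prime at a time. To each subgroup $S$ we attach a number that measures the divisibility of $|S|^{-1/2}\sum_{s\in S}s$ in the order. The subgroups that maximize this number produce the subgroup $B$ of the theorem. The idea is borrowed from Fargues' Harder--Narasimhan filtration of commutative finite flat group schemes \cite{Fa}. We need only the two steps adjacent to slope $1/2$, but we need them for non-abelian groups, and we construct them directly.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the background. Section \ref{sec:support} studies the support of a twist and proves the equivalence of (ii) and (iii). The Hopf orders are constructed in Section \ref{sec:exist}. The second theorem is proved in Section \ref{sec:untwist}, and the proof of the first is completed in Section \ref{sec:nec}. Section \ref{sec:ex} contains examples and Section \ref{sec:app} the applications.

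\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Unless we say otherwise, $K=\overline{\Q}$ and $R$ is the ring of all algebraic integers. At times $R$ will be replaced by a valuation ring of characteristic zero. All these rings are B\'ezout domains: they are integrally closed, and their finitely generated torsion-free modules are free. If $k$ is a residue field of $R$, we write $X_k=X\otimes_Rk$.

The letter $H$ denotes a finite-dimensional Hopf algebra over $K$, with coproduct $\Delta$, counit $\varepsilon$, and antipode $\Sa$; see \cite{Mo} for the general theory. The letter $G$ denotes a finite group. For a subgroup $S$ we put $e_S=\frac{1}{|S|}\sum_{s\in S}s$. For a normal subgroup $N$, the projection $KG\to K[G/N]$ is denoted by $\pi_N$. If $A$ is abelian and $\nu\in\widehat{A}$, then $e_\nu$ is the corresponding primitive idempotent of $KA$. Our commutators are $[g,h]=ghg^{-1}h^{-1}$.

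\subsection{Hopf orders}
A \emph{lattice} in a finite-dimensional vector space is a finitely generated $R$-submodule that spans it. Its intersection with a subspace is a direct summand. An \emph{order} of an algebra is a lattice that is a unital subring. The elements of an order are integral over $R$, so their traces in any representation lie in $R$, and $1$ is part of a basis. A \emph{Hopf order} of $H$ is an order $X$ with $\Delta(X)\subseteq X\otimes_RX$, $\varepsilon(X)\subseteq R$, and $\Sa(X)\subseteq X$.

We use freely the following facts from \cite[Propositions 1.1 and 1.2]{CM2}, whose proofs hold over our rings. The dual lattice $X^{\star}=\{f\in H^*:f(X)\subseteq R\}$ is a Hopf order of $H^*$. Intersecting $X$ with a Hopf subalgebra, or mapping it to a quotient Hopf algebra, gives a Hopf order. Characters of $H$ lie in $X^\star$, and group-like elements of $H$ lie in $X$.

The structure constants of a Hopf order over $R$ lie in a number ring. Moreover, two finite-dimensional Hopf algebras over $K$ that become isomorphic over $\Co$ are isomorphic, by the Nullstellensatz. Thus $H\otimes\Co$ admits a Hopf order over a number ring if and only if $H$ admits one over $R$.

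\subsection{Drinfeld twists and Galois orders}
A \emph{twist} for $H$ is an invertible element $J\in H\otimes H$ such that
$$(1\otimes J)(id\otimes\Delta)(J)=(J\otimes1)(\Delta\otimes id)(J),\qquad(\varepsilon\otimes id)(J)=(id\otimes\varepsilon)(J)=1.$$
The Hopf algebra $H_J$ is the algebra $H$ with coproduct $\Delta_J(h)=J\Delta(h)J^{-1}$. The element $J^{-1}$ is a twist for $H_J$, and twisting by it gives back $H$. A \emph{gauge transformation} is an invertible $w\in H$ with $\varepsilon(w)=1$. The twist $J^w=(w\otimes w)J\Delta(w)^{-1}$ is said to be \emph{gauge equivalent}, or cohomologous, to $J$, and conjugation by $w$ is an isomorphism $H_J\to H_{J^w}$. If $X$ is a Hopf order of $H$ and $J^{\pm1}\in X\otimes_RX$, then $X$ is a Hopf order of $H_J$ \cite[Proposition 2.4]{CM2}.

Let $E_J$ be the vector space $H^*$ with product and left $H$-action
\begin{equation}\label{eq:EJ}
(fg)(x)=(f\otimes g)\big(J\Delta(x)\big),\qquad (h\cdot f)(x)=f(xh).
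\end{equation}
This is an $H$-module algebra. Given a Hopf order $X$ of $H$, an order $\E$ of $E_J$ is \emph{stable} if $X\cdot\E\subseteq\E$. In that case, there is an algebra map
$$\Gamma:\E\# X\longrightarrow\End_R(\E),\qquad\Gamma(a\otimes x)(y)=a\,(x\cdot y).$$
We call $\E$ a \emph{Galois order} if $\Gamma$ is bijective. Both sides are free of the same rank, so it is enough that $\Gamma$ be surjective.

The next lemma is a form of the normal basis theorem \cite{KC}. It uses the following result of Skolem and Dade \cite[Theorem 2]{Da}: a polynomial whose coefficients are relatively prime algebraic integers takes a unit value at some tuple of algebraic integers.

\begin{lemma}\label{lem:galois}
Let $J$ be a twist for $H$ and $X$ a Hopf order of $H$.
\begin{enumerate}
\item[{\it (i)}] If $J^{\pm1}\in X\otimes_RX$, then $X^\star$ is a Galois order of $E_J$. This holds over any of our base rings. In particular, $\Gamma:E_J\#H\to\End_K(E_J)$ is bijective.
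\item[{\it (ii)}] If $E_J$ has a Galois order over the ring $R$ of all algebraic integers, then $(J^w)^{\pm1}\in X\otimes_RX$ for some gauge transformation $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume only that $J\in X\otimes_RX$. Then $\E=X^\star$ is a stable order. Consider the map of free right $\E$-modules
$$\E\otimes_R\E\longrightarrow\Hom_R(X,\E),\qquad f\otimes g\longmapsto\big(x\mapsto(x\cdot f)g\big).$$
Its dual over $\E$ is $\Gamma$. Its dual over $R$ is the endomorphism $x\otimes y\mapsto J\Delta(y)(x\otimes1)$ of $X\otimes_RX$. The map $x\otimes y\mapsto\Delta(y)(x\otimes1)$ is bijective. Hence $\E$ is Galois if and only if $J^{-1}\in X\otimes_RX$.

(ii) Let $\E$ be a Galois order and $C\subset H$ its dual lattice, which is a right $X$-submodule. Put $n=\dim H$. For a residue field $k$ of $R$, we have isomorphisms of left $X_k$-modules
$$\E_k^{\,n}\simeq\End_k(\E_k)\simeq\E_k\#X_k\simeq X_k^{\,n}.$$
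By the Krull--Schmidt theorem, $\E_k\simeq X_k$. Since $X_k$ is a Frobenius algebra, $C_k\simeq X_k$ as right modules.

The determinant of $X\to C$, $x\mapsto cx$, is a polynomial in the coordinates of $c\in C$. We have just seen that it is non-zero modulo every maximal ideal of $R$. It therefore takes a unit value, and $C=cX$ for some invertible $c\in H$. As $1_{E_J}=\varepsilon$ is part of a basis of $\E$, we have $\varepsilon(C)=R$, and we may rescale $c$ so that $\varepsilon(c)=1$.

Put $w=c^{-1}$. The transpose of $x\mapsto cx$ is an isomorphism of module algebras $E_J\to E_{J^w}$ that carries $\E$ onto $X^\star$. Evaluating products at $1$ shows that $J^w\in X\otimes_RX$. The proof of (i) gives $(J^w)^{-1}\in X\otimes_RX$.
\end{proof}

\subsection{Classification of twists for group algebras}
For a normalized $2$-cocycle $\psi$ on a finite group $M$, let $K^\psi[M]$ be the algebra with basis $\{u_m\}_{m\in M}$ and product $u_mu_{m'}=\psi(m,m')u_{mm'}$. We let $m$ act on it as conjugation by $u_m$. The cocycle is \emph{non-degenerate} if $K^\psi[M]$ is a matrix algebra.

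\begin{theorem}[\cite{Mv}, {\cite[Sections 3--5]{EG}}]\label{thm:movshev}
Let $J$ be a twist for $KG$. The algebra $E_J$ is semisimple, and $G$ permutes its simple components transitively. If $M$ is the stabilizer of a component, then that component is $M$-equivariantly isomorphic to $K^\psi[M]$ for a non-degenerate $\psi$. This gives a bijection between gauge equivalence classes of twists and conjugacy classes of pairs $(M,[\psi])$. The class attached to $(M,[\psi])$ contains any twist $J'$ for $KM$ such that $E_{J'}\simeq K^\psi[M]$.
\end{theorem}

We call $M$ a \emph{support} of $J$. The same classification holds over $\Co$, so every complex twist is gauge equivalent to one defined over $K$. If $M$ is abelian and $J$ is afforded by a non-degenerate cocycle $\omega$ on $\widehat{M}$, as in \cite{CM3}, then $K^\psi[M]\simeq K^\omega[\widehat{M}]$. The skew-symmetric pairings of $\psi$ and $\omega$ then correspond under the isomorphism $\widehat{M}\simeq M$ that they define.

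Let $\psi$ be non-degenerate and put $d=\sqrt{|M|}$. As an $M$-module, $K^\psi[M]$ is the regular representation. So, for every subgroup $D$ of $M$,
\begin{equation}\label{eq:cent}
\text{the centralizer of }K^\psi[D]\text{ in }K^\psi[M]\text{ has dimension }[M:D].
\end{equation}
Writing $\tr$ for the matrix trace, Schur's lemma gives
\begin{equation}\label{eq:schur}
(d\,e_M)\cdot y=\tr(y)1\qquad\forall\, y\in K^\psi[M].
\end{equation}

\section{The support of a twist}\label{sec:support}

In this section, $J$ is a twist for $KG$ with associated pair $(M,\psi)$. We denote by $\epsilon$ the identity of the component $K^\psi[M]$ of $E_J$.

\subsection{A distinguished integral}
The following element carries all the arithmetic information about $J$ that we will need.

\begin{proposition}\label{prop:integral}
If $X$ is a Hopf order of $KG$ and $J^{\pm1}\in X\otimes_RX$, then $\sqrt{|M|}\,e_M\in X$.
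\end{proposition}

\begin{proof}
By Lemma \ref{lem:galois}, $\E=X^\star$ is a Galois order of $E_J$. The map $y\mapsto\tr(\epsilon y)1$ preserves $\E$, so it equals $\Gamma(z)$ for some $z\in\E\otimes_RX$. By \eqref{eq:schur}, both $(\epsilon\otimes1)z$ and $\epsilon\otimes d\,e_M$ act on $E_J$ as $y\mapsto\tr(\epsilon y)\epsilon$. They are therefore equal, and $\epsilon\otimes d\,e_M\in\epsilon\E\otimes_RX$. Since $\epsilon$ is part of a basis of the order $\epsilon\E$, we get $d\,e_M\in X$.
\end{proof}

\subsection{Passing to a quotient}
Let $A$ be a normal abelian subgroup of $G$. Put $A_1=M\cap A$ and
$$L_A=\{l\in A_1:u_lu_a=u_au_l\ \ \forall\, a\in A_1\}.$$
Then $K^\psi[L_A]$ is the center of $K^\psi[A_1]$, and $L_A$ is normal in $M$. The only $M$-invariants in $K^\psi[L_A]$ are the scalars, so $M$ permutes its $|L_A|$ primitive idempotents transitively. Fix one of them, say $f$, and let $S_A$ be its stabilizer. We have
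\begin{equation}\label{eq:index}
A_1\subseteq S_A,\qquad |L_A|\,|S_A|=|M|.
\end{equation}
If $s\in M$ centralizes $L_A$, then each $u_l$ with $l\in L_A$ is an eigenvector for $s$, and $u_lf$ is a non-zero multiple of $f$. For such an $s$, it follows that
\begin{equation}\label{eq:fix}
s\in S_A\iff u_su_l=u_lu_s\quad\forall\, l\in L_A.
\end{equation}

\begin{lemma}\label{lem:quot}
The group $S_AA/A$ is a support of the twist $J_A=(\pi_A\otimes\pi_A)(J)$.
\end{lemma}

\begin{proof}
By \eqref{eq:EJ}, $E_{J_A}$ is the algebra of invariants $E_J^A$. Let $\epsilon'$ be the sum of the $A$-orbit of $\epsilon$. Its distinct $G$-translates are orthogonal central idempotents, and its stabilizer is $MA$. Multiplication by $\epsilon$ is an $M$-equivariant isomorphism from $\epsilon'E_J^A$ onto $K^\psi[M]^{A_1}$, the centralizer of $K^\psi[A_1]$. A semisimple subalgebra of a matrix algebra has the same center as its centralizer. So $f$ corresponds to a primitive central idempotent of $E_J^A$, and the stabilizer of this idempotent is $S_AA$.
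\end{proof}

\begin{proposition}\label{prop:equiv}
Let $B$ be a normal subgroup of $G$ of class at most two, and put $A=Z(B)$. The following assertions are equivalent:
\begin{enumerate}
\item[{\it (i)}] There is an orthogonal pair $(L,S)$ with $L\subseteq A$ and $S\subseteq B$.
\item[{\it (ii)}] $S_A\subseteq B$.
\item[{\it (iii)}] $J$ and $J_{21}$ have the same image in $K[G/A]\otimes K[G/B]$.
\end{enumerate}
When they hold, $(L_A,S_A)$ is an orthogonal pair of normal subgroups of $M$, and $S_A/L_A$ is abelian.
\end{proposition}

\begin{proof}
(ii) $\Rightarrow$ (i) By \eqref{eq:index} and \eqref{eq:fix}, $(L_A,S_A)$ is an orthogonal pair.

(i) $\Rightarrow$ (ii) By \eqref{eq:cent}, the centralizer of $K^\psi[L]$ is $K^\psi[S]$. As $L\subseteq A_1$, the centralizer of $K^\psi[A_1]$ lies in $K^\psi[M\cap B]$. Each $u_s$ with $s\in M\cap B$ is an eigenvector for $A_1$. So this centralizer equals $K^\psi[D]$, where
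$$D=\{s\in M\cap B:u_su_a=u_au_s\ \ \forall\, a\in A_1\}.$$
The subgroup $D$ is normal in $M$, it has order $[M:A_1]$ by \eqref{eq:cent}, and $A_1\cap D=L_A$. Thus $|A_1D|=|M|/|L_A|=|S_A|$. Since $A_1D$ fixes $f$, we obtain $S_A=A_1D\subseteq B$. This also shows that $S_A$ is normal in $M$ and that $[S_A,S_A]=[D,D]\subseteq A_1\cap D=L_A$.

(ii) $\Leftrightarrow$ (iii) By \eqref{eq:EJ}, assertion (iii) says that $E_J^A$ and $E_J^B$ commute. As $E_J^B\subseteq E_J^A$, this means that $Z(E_J^A)^B=E_J^B$. By Lemma \ref{lem:quot}, $Z(E_J^A)$ is the permutation module on the cosets of $S_AA$. Hence $\dim Z(E_J^A)^B=[G:S_AB]$, whereas $\dim E_J^B=[G:B]$.
\end{proof}

\section{Orthogonal pairs and the construction of Hopf orders}\label{sec:exist}

We call $(A,B)$ a \emph{frame} of $G$ if $A$ and $B$ are normal subgroups, $A\subseteq Z(B)$, and $B/A$ is abelian of squarefree exponent. We first attach a Hopf order to a frame, and then show that it can be twisted.

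For each prime $p$, fix a square root $\varpi_p$ of $1-\zeta_p$. Then $\varpi_p^{\,p-1}R=\sqrt{p}\,R$. Let $(A,B)$ be a frame. For $\nu\in\widehat{A}$, the idempotent $e_\nu$ is central in $KB$. Put
$$\U_{p,\nu}=\{z=\lambda e_\nu b\ :\ \lambda\in K^\times,\ b\in B,\ z^p=e_\nu\}.$$
In this set, necessarily $b^p\in A$. Define $X(G,A,B)$ as the $R$-subalgebra of $KG$ generated by $G$, the idempotents $e_\nu$, and the elements
$$\frac{z-e_\nu}{\varpi_p},\qquad p\text{ prime},\quad\nu\in\widehat{A},\quad z\in\U_{p,\nu}.$$
For $A=B$, this is the order of \cite[Theorem 4.2]{CM3}.

\begin{proposition}\label{prop:frame}
Let $(A,B)$ be a frame of $G$ and $X=X(G,A,B)$. Then:
\begin{enumerate}
\item[{\it (i)}] $X$ is a Hopf order of $KG$.
\item[{\it (ii)}] $[G:B]\sqrt{[B:A]}\;e_G\in X$.
\item[{\it (iii)}] If $(A',B')$ is a frame of $G'$ and $h:G'\to G$ is a homomorphism with $h(A')\subseteq A$ and $h(B')\subseteq B$, then $h\big(X(G',A',B')\big)\subseteq X$.
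\end{enumerate}
\end{proposition}

\begin{proof}
Write $B/A$ as a direct product of cyclic groups $\langle b_iA\rangle$ of prime orders $p_i$, for $1\le i\le r$.

(i) Fix $\nu$. Choose a scalar multiple $z_i\in\U_{p_i,\nu}$ of $e_\nu b_i$, and put $y_i=(z_i-e_\nu)/\varpi_{p_i}$. Let $X_\nu$ be the $R$-algebra generated by $e_\nu$ and the $y_i$. Each $y_i$ satisfies a monic polynomial of degree $p_i$ over $R$, whose roots are the numbers $(\zeta_{p_i}^j-1)/\varpi_{p_i}$.

We have $z_iz_j=\theta z_jz_i$ for a scalar $\theta$ with $\theta^{p_i}=\theta^{p_j}=1$. So $y_i$ and $y_j$ commute if $p_i\neq p_j$. If $p_i=p_j=p$, then
$$y_iy_j=\theta\,y_jy_i+\frac{\theta-1}{\varpi_p^2}\,(e_\nu+\varpi_py_i+\varpi_py_j),\qquad\frac{\theta-1}{\varpi_p^2}\in R.$$
Therefore $X_\nu$ is spanned by the monomials $y_1^{k_1}\cdots y_r^{k_r}$ with $0\le k_i<p_i$.

Any $z\in\U_{p,\nu}$ has the form $\lambda z'$, where $z'$ is a monomial in those $z_i$ for which $p_i=p$. The commutation rules give $(z')^p=\theta^{p(p-1)/2}e_\nu$ for some $p$th root of unity $\theta$. Thus $\lambda^p=1$ if $p$ is odd, and $\lambda^4=1$ if $p=2$. In both cases $\varpi_p$ divides $\lambda-1$. As $z'\in e_\nu+\varpi_pX_\nu$, we get $(z-e_\nu)/\varpi_p\in X_\nu$.

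So $X_\nu$ does not depend on the choices, and $G$ permutes the algebras $X_\nu$ by conjugation. It follows that $X=\sum_{\nu,g}X_\nu\,g$ is finitely generated. It is thus an order of $KG$.

We check the Hopf operations on generators. This is clear for $G$ and for the $e_\nu$. Let $z=\lambda e_\nu b\in\U_{p,\nu}$. Then $\Sa(z)\in\U_{p,\nu^{-1}}$. The value $\varepsilon(z)$ is a $p$th root of unity if $\nu$ is trivial, and zero otherwise. After distributing the scalar between the two factors, we can write
$$\Delta(z)=\sum_{\eta\in\widehat{A}}\lambda\,e_\eta b\otimes e_{\eta^{-1}\nu}b=\sum_{\eta\in\widehat{A}}z'_\eta\otimes z''_\eta,\qquad z'_\eta\in\U_{p,\eta},\quad z''_\eta\in\U_{p,\eta^{-1}\nu}.$$
Each summand is congruent to $e_\eta\otimes e_{\eta^{-1}\nu}$ modulo $\varpi_p(X\otimes_RX)$. Hence $\Delta(z-e_\nu)\in\varpi_p(X\otimes_RX)$.

(ii) Take $\nu$ trivial and $z_i=e_Ab_i$. With $p=p_i$, we have
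$$\sum_{j=0}^{p-1}z_i^{\,j}=\prod_{j=1}^{p-1}\big(z_i-\zeta_p^je_A\big)\in\varpi_p^{\,p-1}X=\sqrt{p}\,X,$$
where $z_i^0=e_A$. The product of these sums over all $i$ is $[B:A]e_B$. So $\sqrt{[B:A]}\,e_B\in X$. Now multiply by the sum of a set of coset representatives of $B$ in $G$.

(iii) For $\nu'\in\widehat{A'}$, the element $h(e_{\nu'})$ is the sum of the $e_\nu$ with $\nu\circ h=\nu'$. If $z\in\U_{p,\nu'}$, then $e_\nu h(z)\in\U_{p,\nu}$ for each such $\nu$. So $h$ maps generators into $X$.
\end{proof}

The restriction on the exponent costs nothing:

\begin{lemma}\label{lem:reduce}
Suppose that $J$ satisfies the conditions of Proposition \ref{prop:equiv} for some normal subgroup of class at most two. Then there are a frame $(A,B)$ of $G$ and an orthogonal pair $(L,S)$ of normal subgroups of $M$ such that $L\subseteq A$, $S\subseteq B$, and $S/L$ is abelian of squarefree exponent.
\end{lemma}

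\begin{proof}
Proposition \ref{prop:equiv} provides $A,B,L,S$ with all these properties, except that the exponents of $B/A$ and $S/L$ may not be squarefree. Let $p^n$ be the largest power of a prime $p$ that divides one of them, and suppose that $n\ge2$.

Let $V$ be a finite abelian group, written additively, whose $p$-part $V_p$ is killed by $p^n$. Put
$$V^-=p^{n-1}V_p,\qquad V^+=V_{p'}\oplus\{x\in V_p:p^{n-1}x=0\}.$$
These subgroups are functorial in $V$. They satisfy $V^-\subseteq V^+$ and $|V^-|\,|V^+|=|V|$, and every biadditive map on $V\times V$ vanishes on $V^-\times V^+$.

Replace $A,B$ by the preimages of $(B/A)^-,(B/A)^+$, and $L,S$ by those of $(S/L)^-,(S/L)^+$. The maps $(b,b')\mapsto[b,b']$ and $(s,s')\mapsto u_su_{s'}u_s^{-1}u_{s'}^{-1}$ take central values, in $B$ and in $K^\psi[S]$ respectively. They induce biadditive maps on $B/A$ and $S/L$. So the new $A$ is central in the new $B$, and the new $(L,S)$ is an orthogonal pair. Normality and the inclusions $L\subseteq A$, $S\subseteq B$ persist by functoriality. The $p$-parts of the new quotients are killed by $p^{n-1}$, and the other parts are unchanged. We conclude by induction.
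\end{proof}

We can now prove the existence half of the classification.

\begin{theorem}\label{thm:exist}
Let $J$ be a twist for $KG$, and let $A,B,L,S$ be as in Lemma \ref{lem:reduce}. Put $X=X(G,A,B)$. There is a twist $J'$, gauge equivalent to $J$, with $(J')^{\pm1}\in X\otimes_RX$. Hence $X$ is a Hopf order of $(KG)_{J'}\simeq(KG)_J$.
\end{theorem}

\begin{proof}
We may assume that $\psi$ takes values in a finite group of roots of unity. This group and the elements $u_m$ generate a finite group $\widetilde{M}$ of units of $K^\psi[M]$. Let $h:\widetilde{M}\to M$ be the projection, and $\rho:K\widetilde{M}\to K^\psi[M]$ the tautological map. The latter is an irreducible representation of degree $d=\sqrt{|M|}$.

The preimages $(\widetilde{L},\widetilde{S})$ of $(L,S)$ form a frame of $\widetilde{M}$. Put $\widetilde{Y}=X(\widetilde{M},\widetilde{L},\widetilde{S})$. Since $[M:S]\sqrt{[S:L]}=\sqrt{|L||S|}=d$, Proposition \ref{prop:frame} gives
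$$d\,e_{\widetilde{M}}\in\widetilde{Y},\qquad Y:=h(\widetilde{Y})\subseteq X.$$
Here $Y$ is a Hopf order of $KM$, and it contains $d\,e_M$. The order $\E=\rho(\widetilde{Y})$ of $K^\psi[M]$ is $Y$-stable, because
$$h(y)\cdot\rho(y')=\rho\Big(\sum y_{(1)}y'\Sa(y_{(2)})\Big).$$

We claim that $\E$ is Galois. Every $R$-linear form on $\E$ can be written as $y\mapsto\tr(ty)$ with $t\in K^\psi[M]$. Then $\varphi(x)=\tr\big(t\rho(\Sa(x))\big)$ defines an element of $\widetilde{Y}^\star$. By the Schur orthogonality relations,
$$t=\frac{d}{|\widetilde{M}|}\sum_{g\in\widetilde{M}}\tr\big(t\rho(g)^{-1}\big)\rho(g)=(\varphi\otimes\rho)\Delta(d\,e_{\widetilde{M}})\in\E.$$
So $\End_R(\E)$ is spanned by the maps $y\mapsto a\tr(ty)$ with $a,t\in\E$. By \eqref{eq:schur}, such a map is $\Gamma(a\otimes d\,e_M)\circ\Gamma(t\otimes1)$. Hence $\Gamma:\E\#Y\to\End_R(\E)$ is surjective, which proves the claim.

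By Theorem \ref{thm:movshev} and Lemma \ref{lem:galois}(ii), there is a twist $J'$ for $KM$ with $E_{J'}\simeq K^\psi[M]$ and $(J')^{\pm1}\in Y\otimes_RY$. As a twist for $KG$, it is gauge equivalent to $J$.
\end{proof}

\section{Untwisting Hopf orders}\label{sec:untwist}

In this section, $H=(KG)_J$. This Hopf algebra is triangular, with $R$-matrix $\Rm_J=J_{21}J^{-1}$. Let $E=E_{J^{-1}}$ be the $H$-module algebra attached to the twist $J^{-1}$ for $H$. In terms of the coproduct $\Delta$ of $KG$, its product is $(fg)(x)=(f\otimes g)(\Delta(x)J^{-1})$. Since $\Delta$ is cocommutative,
\begin{equation}\label{eq:comm}
fg=\sum\big(\Rm_J^{(2)}\cdot g\big)\big(\Rm_J^{(1)}\cdot f\big)\qquad\forall\, f,g\in E.
\end{equation}
Our aim is to find a Galois order in $E$. We need the following result; see \cite{SV} and \cite{Sk}, or the main theorem of \cite{CSZ}, which covers all finite tensor categories.

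\begin{theorem}\label{thm:sv}
Let a finite-dimensional Hopf algebra over a field act on a finite-dimensional module algebra with no non-zero nilpotent stable ideals. Then the module algebra is a finite direct product of module algebras with no non-zero proper stable ideals.
\end{theorem}

We first work over a very large field. Every field with a real valuation embeds in an algebraically closed, spherically complete valued field $\Omega$ with value group $\mathbb{R}$; see \cite{Po}. Let $\Oo$ be the valuation ring of $\Omega$, with maximal ideal $\m$ and residue field $k$. The ring $\Oo$ is henselian and $k$ is algebraically closed. Every non-archimedean norm on a finite-dimensional $\Omega$-vector space has an orthogonal basis \cite[Section 2.4.4]{BGR}. Such a basis can be rescaled to an orthonormal one, so the closed unit ball is a lattice.

\begin{proposition}\label{prop:local}
Take $\Omega$, of characteristic zero, as the base field. If $X$ is a Hopf order of $H$ over $\Oo$ with $\Rm_J\in X\otimes_\Oo X$, then $E$ has a Galois order.
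\end{proposition}

\begin{proof}
\emph{Step 1: there is a maximal stable order.} For $c\in\Omega^\times$ small enough, $\E_0=\Oo1+cX^\star$ is a stable order. Let $\E\supseteq\E_0$ be another one. By Lemma \ref{lem:galois}(i), $\Gamma(\E_0\#X)\subseteq\Gamma(\E\#X)$ are orders of $\End_\Omega(E)$. So the second lies in the dual of the first with respect to the trace form. Thus all these $\E$ lie in one lattice.

Given a chain of such orders, with union $\E_\infty$, define $\|a\|=\inf\{|c|:a\in c\,\E_\infty\}$. This is a non-archimedean norm on $E$. It satisfies $\|ab\|\le\|a\|\|b\|$ and $\|x\cdot a\|\le\|a\|$ for $x\in X$. Its closed unit ball is therefore a stable order containing the chain. By Zorn's lemma, there is a maximal stable order $\E$.

\emph{Step 2: $\E_k$ has no non-zero nilpotent stable ideal.} Otherwise, it has one of square zero. Lift a non-zero element of this ideal to $a\in\E$, and put $I=\E(X\cdot a)\E$. This is a stable ideal of $\E$, finitely generated over $\Oo$, with $I^2\subseteq\m\E$. Hence $I^2\subseteq c^2\E$ for some non-zero $c\in\m$. Then $\E+c^{-1}I$ is a stable order. It contains $c^{-1}a\notin\E$, which contradicts maximality.

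\emph{Step 3: $\E_k$ has no non-zero proper stable ideal.} Otherwise, by Theorem \ref{thm:sv}, $\E_k$ is the product of two non-zero stable ideals. The identity of one of them is central and $X_k$-invariant. It thus gives a non-trivial central idempotent of $\mathcal{D}_k$, where $\mathcal{D}=\E\#X$. As $\Oo$ is henselian, this lifts to an idempotent $e\in\mathcal{D}$. The summands $e\mathcal{D}(1-e)$ and $(1-e)\mathcal{D}e$ vanish modulo $\m$, so they vanish. Then $e$ is a non-trivial central idempotent of $E\#H\simeq\End_\Omega(E)$, which is impossible.

\emph{Step 4: $\E$ is Galois.} Since $\Rm_J\in X\otimes_\Oo X$, identity \eqref{eq:comm} holds in $\E_k$. It shows that every stable left ideal of $\E_k$ is two-sided. By Step 3, $\E_k$ is a simple $\mathcal{D}_k$-module. Burnside's theorem implies that $\mathcal{D}_k\to\End_k(\E_k)$ is surjective. By Nakayama's lemma, so is $\Gamma:\mathcal{D}\to\End_\Oo(\E)$.
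\end{proof}

We return to $K=\overline{\Q}$ and to the ring $R$ of all algebraic integers.

\begin{theorem}\label{thm:main2}
Let $X$ be a Hopf order of $(KG)_J$ over $R$. Then:
\begin{enumerate}
\item[{\it (i)}] $X$ is contained in a Hopf order $X'$ such that $\Rm_J\in X'\otimes_RX'$.
\item[{\it (ii)}] $\Rm_J\in X\otimes_RX$ if and only if there is a gauge transformation $w$ such that $X_0=wXw^{-1}$ is a Hopf order of $KG$ and $(J^w)^{\pm1}\in X_0\otimes_RX_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The structure maps of the Drinfeld double $D(H)$ are composites of those of $H$ and $H^*$ and of the evaluation map; recall that $\Sa^2=id$. So $X^\star\otimes_RX$ is a Hopf order of $D(H)$, and its tensor square contains the canonical $R$-matrix. There is a Hopf algebra map $D(H)\to H$ that is the identity on $H$ and sends the canonical $R$-matrix to $\Rm_J$; see \cite{Ra}. Let $X'$ be the image of $X^\star\otimes_RX$.

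(ii) The condition is sufficient because $\Rm_{J^w}=(w\otimes w)\Rm_J(w\otimes w)^{-1}$. Conversely, assume that $\Rm_J\in X\otimes_RX$. Choose a number field $K_0$ over which $J$ and a basis of $X$ are defined. Let $\Sigma$ be the finite set of primes of $K_0$ at which some coordinate of $J^{\pm1}$ in this basis is not integral. At the primes outside $\Sigma$, the lattice $X^\star$ is a Galois order of $E$, by Lemma \ref{lem:galois}(i).

Let $\mathfrak{p}\in\Sigma$. Extend its valuation to a valuation $v$ of $K$, and embed $(K,v)$ in a field $\Omega$ as above. Having a Galois order means having a basis of $E$ in which the unit, the product, and the action of $X$ have integral coordinates and $\det\Gamma$ is a unit. This is an existential statement in the language of valued fields, with parameters in $K$. It holds in $\Omega$ by Proposition \ref{prop:local}. The theory of algebraically closed, non-trivially valued fields is model complete \cite{Ro}, so it holds in $(K,v)$.

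Let $K_1/K_0$ be a finite Galois extension over which the bases so obtained, one for each $\mathfrak{p}\in\Sigma$, are defined. The Galois group preserves $X$ and $E$, and permutes the primes above each $\mathfrak{p}$ transitively. So we have a Galois order at every prime of $K_1$, equal to $X^\star$ at almost all of them. These are the localizations of a lattice over the ring of integers of $K_1$. Its extension to $R$ is a Galois order of $E$.

Apply Lemma \ref{lem:galois}(ii) to the twist $J^{-1}$ for $H$. We get a gauge transformation $t$ such that
$$F=(t\otimes t)J^{-1}\Delta_J(t)^{-1}=(t\otimes t)\Delta(t)^{-1}J^{-1}$$
and $F^{-1}$ lie in $X\otimes_RX$. Then $X$ is a Hopf order of $H_F$. Conjugation by $w=t^{-1}$ is an isomorphism $H_F\to H_{J^{-1}}=KG$, and it sends $F^{-1}$ to $J^w$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main2} answers \cite[Question 4.6]{CM3}. For a given order, the answer can be negative. Take $G=M\neq\{1\}$ abelian and $X=RM$. The coefficient of $1\otimes1$ in $\Rm_J$ is $1/|M|$, so $X\otimes_RX$ does not contain any twist cohomologous to $J$ together with its inverse. The theorem says that the $R$-matrix is the only obstruction, once we extend scalars and transport the order along with the twist. It also says that this obstruction can be removed by enlarging the order.
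\end{remark}

\section{The necessary condition and the classification}\label{sec:nec}

\subsection{A numerical invariant of subgroups}
Fix a prime $p$. Let $\Oo$ be the localization of $R$ at a maximal ideal above $p$, with valuation $v$, maximal ideal $\m$, and residue field $k$. Let $X$ be a Hopf order of $KG$ over $\Oo$. For a subgroup $S$ of $G$, put $X_S=X\cap KS$ and
$$\kappa(S)=\kappa_X(S)=\max\big\{v(a):a\in K^\times,\ \sqrt{|S|}\,e_S\in aX\big\}.$$
This number depends only on $X_S$. It is invariant under conjugation, since $G\subset X$, and $\kappa(\{1\})=0$. In the language of \cite{Fa}, and with $v(p)=1$, it is the degree minus half the height.

Let $G^0=\{g\in G:g-1\in\m X\}$. This is a normal subgroup. It is a $p$-group: if $g\in G^0$ has order $n$ prime to $p$, then $1+g+\dots+g^{n-1}$ is a unit of $X$ that kills $g-1$.

\begin{lemma}\label{lem:kappa}
The following assertions hold:
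\begin{enumerate}
\item[{\it (i)}] If $N$ is normal in $G$ and $N\subseteq S$, then $\kappa_{\pi_N(X)}(S/N)=\kappa(S)-\kappa(N)$.
\item[{\it (ii)}] If $X'\supseteq X$ is a Hopf order, then $\kappa_X(G)\le\kappa_{X'}(G)$, with equality only if $X=X'$.
\item[{\it (iii)}] If $G$ is abelian, then $\kappa_{X^\star}(\widehat{G})=-\kappa_X(G)$.
\item[{\it (iv)}] $\kappa(S)=\kappa(S\cap G^0)-\frac12v\big([S:S\cap G^0]\big)$.
\item[{\it (v)}] If $T$ normalizes $S$, then $\kappa(ST)+\kappa(S\cap T)\ge\kappa(S)+\kappa(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=a^{-1}\sqrt{|G|}\,e_G$ with $v(a)=\kappa(G)$. It generates $X\cap Ke_G$, so it reduces to a non-zero integral of $X_k$. By the Larson--Sweedler theorem \cite[Theorem 2.1.3]{Mo} and Nakayama's lemma,
\begin{equation}\label{eq:LS}
X^\star\longrightarrow X,\qquad f\longmapsto(f\otimes id)\Delta(\Lambda)=\frac{1}{a\sqrt{|G|}}\sum_{g\in G}f(g)\,g,
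\end{equation}
is bijective. Let $\one_S$ be the characteristic function of $S$. For $t\in K^\times$, it follows that
\begin{equation}\label{eq:char}
t\,\one_S\in X^\star\iff v(t)\ge\kappa(G)-\kappa(S)+\tfrac12v\big([G:S]\big).
\end{equation}

(i) Put $\bar{X}=\pi_N(X)$. We have $t\,\one_S\in X^\star$ if and only if $t\,\one_{S/N}\in\bar{X}^\star$. So \eqref{eq:char} gives $\kappa(G)-\kappa(S)=\kappa_{\bar{X}}(G/N)-\kappa_{\bar{X}}(S/N)$. Subtract this from the case $S=N$.

(ii) The inequality is clear. If equality holds, we can use the same $\Lambda$ for both orders. Then \eqref{eq:LS} and $(X')^\star\subseteq X^\star$ give $X'\subseteq X$.

(iii) We have $e_{\widehat{G}}=\one_{\{1\}}$. Apply \eqref{eq:char} with $S=\{1\}$.

(iv) Replacing $X$ by $X_S$, we may assume that $S=G$. For each $g\notin G^0$, choose $f_g\in X^\star$ with $f_g(1)-f_g(g)\in\Oo^\times$. The function $f=\prod_{g\notin G^0}(f_g-f_g(g))$ lies in $X^\star$, vanishes outside $G^0$, and takes unit values on $G^0$. Hence
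$$\one_{G^0}=1-\prod_{g\in G^0}\big(1-f/f(g)\big)\in X^\star.$$
So $t\,\one_{G^0}\in X^\star$ if and only if $v(t)\ge0$. Compare with \eqref{eq:char}.

(v) Under the isomorphism $T/(S\cap T)\simeq ST/S$, the image of $X_T$ is contained in the image of $X_{ST}$. By (i) and (ii), $\kappa(T)-\kappa(S\cap T)\le\kappa(ST)-\kappa(S)$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $S,T$ be subgroups of $G$ and $\gamma:S\times T\to K^\times$ a bicharacter, with left and right kernels $S'$ and $T'$. Suppose that the bilinear extension of $\gamma$ maps $X_S\times X_T$ into $\Oo$. Then
$$\kappa(S)-\kappa(S')+\kappa(T)-\kappa(T')\le0.$$
If equality holds, then the reduction of this bilinear form modulo $\m$ has rank $[S:S']$.
\end{lemma}

\begin{proof}
The bicharacter identifies $S/S'$ with the character group of the abelian group $T/T'$. By hypothesis, the image of $X_S$ in $K[S/S']$ is contained in the dual of the image of $X_T$ in $K[T/T']$. Parts (i)--(iii) of Lemma \ref{lem:kappa} give the inequality. They also show that equality forces the two orders to coincide, and then the pairing between the two images is perfect.
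\end{proof}

\subsection{Two normal subgroups attached to a Hopf order}
Nilpotency class two arises in the following way.

\begin{proposition}\label{prop:HN}
There are normal $p$-subgroups $A$ and $B$ of $G$ such that:
\begin{enumerate}
\item[{\it (i)}] $A\subseteq Z(B)$, and $B$ has class at most two.
\item[{\it (ii)}] If $S$ is a subgroup with $\kappa(S)\ge\kappa(A)$, then $S\cap B$ is a Sylow $p$-subgroup of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa_0$ be the maximum of $\kappa$ over all subgroups of $G$. Let $\mathcal{F}$ be the set of subgroups of $G^0$ on which $\kappa$ equals $\kappa_0$. It is non-empty by Lemma \ref{lem:kappa}(iv), and it is stable under conjugation by $G$. By Lemma \ref{lem:kappa}(v), if $S,T\in\mathcal{F}$ and $T$ normalizes $S$, then $ST$ and $S\cap T$ belong to $\mathcal{F}$.

A non-normal subgroup $S$ of the $p$-group $G^0$ is normalized by a conjugate different from $S$. Indeed, one can conjugate by an element that normalizes $N_{G^0}(S)$ without belonging to it. So the maximal and the minimal members of $\mathcal{F}$ are normal in $G^0$. Taking products and intersections with the other members, we see that $\mathcal{F}$ has a largest member $B$ and a smallest member $A$. Both are normal in $G$.

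If $\kappa(S)\ge\kappa(A)=\kappa_0$, then Lemma \ref{lem:kappa}(iv) shows that $S\cap G^0\in\mathcal{F}$ and that $[S:S\cap G^0]$ is prime to $p$. Thus $S\cap G^0=S\cap B$, and (ii) follows.

For (i), note that the linear extension of the commutator map is
$$c(x\otimes y)=\sum x_{(1)}y_{(1)}\Sa(x_{(2)})\Sa(y_{(2)}).$$
It maps $X\otimes_\Oo X$ into $X$.

Suppose that $N=[A,B]$ is non-trivial. Since $B$ is nilpotent, $N$ has a non-trivial linear character $\chi$ that is trivial on $[N,B]$. Then $\gamma(a,b)=\chi([a,b])$ is a non-trivial bicharacter on $A\times B$. It is integral on $X_A\times X_B$, because $c$ maps $X_A\otimes_\Oo X_B$ into $X_N$ and $\chi(X_N)\subseteq\Oo$. Its kernels satisfy $\kappa(A')<\kappa(A)$, since $A'\neq A$, and $\kappa(B')\le\kappa(B)$. This contradicts Lemma \ref{lem:pairing}. Hence $A\subseteq Z(B)$.

Suppose now that $N=[[B,B],B]$ is non-trivial, and choose $\chi$ in the same way. The function $\tau(x,y,z)=\chi([[x,y],z])$ on $B\times B\times B$ is non-trivial and multiplicative in each variable. Its trilinear extension is $\chi\circ c\circ(c\otimes id)$, which is integral on $X_B\times X_B\times X_B$. Pick $g\in B$ such that $\gamma=\tau(\cdot,\cdot,g)$ is non-trivial. As $\kappa(B)=\kappa_0$, equality holds in Lemma \ref{lem:pairing} for $\gamma$. So the reduction of $\gamma$ modulo $\m$ has rank greater than one. On the other hand, $g-1\in\m X_B$, because $B\subseteq G^0$. Thus $\gamma$ is congruent to $\tau(\cdot,\cdot,1)=\varepsilon\otimes\varepsilon$, which has rank one. This contradiction shows that $B$ has class at most two.
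\end{proof}

\subsection{The classification}
By the remarks in Section \ref{sec:prelim}, and because all three assertions are invariant under gauge equivalence, the next result is the first theorem of the introduction.

\begin{theorem}\label{thm:main1}
Let $J$ be a twist for $KG$, with associated pair $(M,\psi)$. The following assertions are equivalent:
\begin{enumerate}
\item[{\it (i)}] $(KG)_J$ admits a Hopf order over $R$.
\item[{\it (ii)}] There are a normal subgroup $B$ of $G$ of class at most two and an orthogonal pair $(L,S)$ such that $L\subseteq Z(B)$ and $S\subseteq B$.
\item[{\it (iii)}] There is a normal subgroup $B$ of $G$ of class at most two such that $J$ and $J_{21}$ have the same image in $K[G/Z(B)]\otimes K[G/B]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (ii) and (iii) are equivalent by Proposition \ref{prop:equiv}. They imply (i) by Lemma \ref{lem:reduce} and Theorem \ref{thm:exist}.

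Assume (i). By Theorem \ref{thm:main2}, after a gauge transformation there is a Hopf order $X$ of $KG$ with $J^{\pm1}\in X\otimes_RX$. Let $p$ be a prime divisor of $|M|$. Localize $X$ at a maximal ideal above $p$, and let $A=A_p$ and $B_p$ be the subgroups given by Proposition \ref{prop:HN}.

The tensor square of $\pi_A(X)$ contains $J_A^{\pm1}$. By Lemma \ref{lem:quot} and Proposition \ref{prop:integral}, we have $\kappa_{\pi_A(X)}(S_AA/A)\ge0$. By Lemma \ref{lem:kappa}(i), this says that $\kappa(S_AA)\ge\kappa(A)$. So $S_AA\cap B_p$ is a normal Sylow $p$-subgroup of $S_AA$, and $S_p=S_A\cap B_p$ is a Sylow $p$-subgroup of $S_A$.

Put $L_p=L_A$. Then $L_p\subseteq S_p\cap Z(B_p)$. By \eqref{eq:index}, $|L_p|\,|S_p|$ is the $p$-part of $|M|$. By \eqref{eq:fix}, $u_l$ and $u_s$ commute for all $l\in L_p$ and $s\in S_p$.

The product $B=\prod_pB_p$ is direct, so it is a normal subgroup of class at most two. Put $L=\prod_pL_p\subseteq Z(B)$ and $S=\prod_pS_p\subseteq B$. Then $L\subseteq S\subseteq M$ and $|L|\,|S|=|M|$. If $l\in L_p$ and $s\in S_q$ with $p\neq q$, then $u_lu_su_l^{-1}u_s^{-1}$ is a scalar whose order divides those of $l$ and $s$. It is therefore $1$. Hence $(L,S)$ is an orthogonal pair, and (ii) holds.
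\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Supports contained in a normal subgroup of class two}
The pair $(\{1\},M)$ is always orthogonal. So $(KG)_J$ admits a Hopf order whenever the normal closure of $M$ has class at most two. In particular, every twist of a group of class two admits one.

This gives orders beyond the reach of \cite[Theorem 4.2]{CM3}. Let $p$ be odd, and let $V$ be a symplectic space of dimension $4n$ over $\F_p$. Let $P=V\times\F_p$ be the Heisenberg group, with product $(x,a)(y,b)=(x+y,\,a+b+\frac12\langle x,y\rangle)$, and put $G=P\rtimes\mathbf{Sp}(V)$. Take $M=W\times\{0\}$, where $W$ is a totally isotropic subspace of dimension $2n$, together with any non-degenerate cocycle. The normal closure of every non-trivial element of $M$ is $P$. Thus $M$ meets every normal abelian subgroup of $G$ trivially, and yet $(KG)_J$ admits a Hopf order.

\subsection{Supports of order $p^2$}
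If $M\simeq C_p\times C_p$, the orthogonal pairs are $(\{1\},M)$ and the pairs $(L,L)$ with $|L|=p$. Theorem \ref{thm:main1} becomes:

\begin{corollary}\label{cor:p2}
Suppose that $J$ has support $M\simeq C_p\times C_p$. Then $(KG)_J$ admits a Hopf order over $R$ if and only if the normal closure of $M$ in $G$ has class at most two, or some non-trivial element of $M$ has abelian normal closure.
\end{corollary}

\subsection{Twists of $p$-groups without Hopf orders}\label{ss:pgroup}
Let $P$ be a $p$-group with an element $x$ of order $p$ whose normal closure has class at least three. For $p=2$, one can take a reflection in the dihedral group of order $32$. For any $p$, let $Q$ be the group of upper unitriangular $4\times4$ matrices over $\F_p$. It has class three and is generated by three elementary matrices $x_1,x_2,x_3$. Take $P=Q\wr C_{p^2}$ and $x=(x_1,x_2,x_3,1,\dots,1)$. The normal closure of $x$ contains its cyclic shifts, so it maps onto $Q$.

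Put $G=P\times P$ and $M=\langle x\rangle\times\langle x\rangle$. The normal closure of any non-trivial element of $M$ maps onto the normal closure of $x$ in one of the two factors. By Corollary \ref{cor:p2}, no twist with support $M$ admits a Hopf order.

\section{Applications}\label{sec:app}

Call a twist \emph{non-trivial} if it is not gauge equivalent to $1\otimes1$; equivalently, if $M\neq\{1\}$. A Hopf algebra is \emph{simple} if it has no proper normal Hopf subalgebra other than the scalars. The next result gives a negative answer to \cite[Question 7.1]{CM3} and \cite[Question 5.1]{CM2}, without their assumption that the support is abelian.

\begin{theorem}\label{thm:simple}
Let $J$ be a non-trivial twist for $\Co G$ such that $(\Co G)_J$ admits a Hopf order over a number ring. Then:
\begin{enumerate}
\item[{\it (i)}] $G$ has a non-trivial normal abelian subgroup. In particular, $G$ is neither a non-abelian simple group nor a symmetric group of degree at least five.
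\item[{\it (ii)}] The Hopf algebra $(\Co G)_J$ is not simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B$, $L$, and $S$ as in Theorem \ref{thm:main1}(ii), and put $A=Z(B)$. Since $|S|^2\ge|M|>1$, the groups $B$ and $A$ are non-trivial. This proves (i).

Put $H=(\Co G)_J$. If $A=G$, then $H=\Co G$ with $G$ abelian. The order of $G$ is divisible by the square $|M|$, so it is not prime, and $H$ is not simple. Assume that $A\neq G$. We show that the left and right coinvariants of $\pi_A:H\to(\Co[G/A])_{J_A}$ coincide. A general criterion of this kind is given in \cite{GN}; in our case there is a short direct argument.

Let $V=\Co A$, with $G$ acting by conjugation. The action maps $\mu_W:V\otimes W\to W$ are morphisms in $\Rep(G)$, natural in $W$. Let $\sigma$ denote the symmetry. If $A$ acts trivially on $W'$, then
\begin{equation}\label{eq:mu}
\mu_{W\otimes W'}=\mu_W\otimes id,\qquad\mu_{W'\otimes W}=(id\otimes\mu_W)(\sigma_{V,W'}\otimes id).
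\end{equation}
Transport these maps along the symmetric tensor equivalence $\Rep(G)\simeq\Rep(H)$ defined by $J$. We get natural $H$-linear maps $\mu'_W:V\otimes W\to W$ that satisfy \eqref{eq:mu}, now with the symmetry given by $\Rm_J$. By naturality, $\mu'_W(a\otimes x)=\Theta(a)x$ for a linear map $\Theta:V\to H$. For $W$ regular, $\ker\Theta$ is the kernel of the adjoint morphism $V\to W\otimes W^*$. The corresponding morphism in $\Rep(G)$ is injective, so $\Theta$ is injective.

The group $B$ acts trivially on $V$. By Proposition \ref{prop:equiv}(iii), $\Rm_J$ acts as the identity on $V\otimes W'$, so $\sigma_{V,W'}$ is the usual flip in $\Rep(H)$. Now \eqref{eq:mu} says that
$$(id\otimes\pi_A)\Delta_J(\Theta(a))=\Theta(a)\otimes1,\qquad(\pi_A\otimes id)\Delta_J(\Theta(a))=1\otimes\Theta(a).$$
Both spaces of coinvariants have dimension $|A|$ by \cite{Sc}, so both equal $\Theta(V)$. Therefore $\Theta(V)$ is a normal Hopf subalgebra of dimension $|A|$, and $1<|A|<|G|$.
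\end{proof}

Simplicity is not the only obstruction. The following result answers the question on lower-semisolvable Hopf algebras in \cite[Section 5]{CM2}, and also the question on extensions raised there.

\begin{theorem}
For every prime $p$, there is a complex semisimple Hopf algebra $H$ of dimension a power of $p$ such that:
\begin{enumerate}
\item[{\it (i)}] $H$ does not admit a Hopf order over any number ring.
\item[{\it (ii)}] $H$ is lower-semisolvable.
\item[{\it (iii)}] $H$ fits into a central exact sequence $\Co\to\Co C_p\to H\to\overline{H}\to\Co$ in which $\Co C_p$ and $\overline{H}$ admit Hopf orders over number rings.
\end{enumerate}
\end{theorem}

\begin{proof}
By Subsection \ref{ss:pgroup}, some $p$-group has a twist without integral Hopf orders. Let $G$ be such a group of least order, let $J$ be such a twist, and put $H=(\Co G)_J$. Then (i) holds. So does (ii), since every complex semisimple Hopf algebra of prime power dimension is lower-semisolvable \cite[Section 3]{MW}.

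Let $Z$ be a central subgroup of $G$ of order $p$. Its elements remain group-like after twisting, so $\Co Z$ is a central Hopf subalgebra of $H$. The quotient is $\overline{H}=(\Co[G/Z])_{J_Z}$. It admits an integral Hopf order by the minimality of $G$.
\end{proof}

\end{document}
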